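# Syzygies of Mori fibre spaces via the ample cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yang He's theorem that the central models of a variety are the cells of a contractible regular CW complex, on which the birational automorphism group acts. To each central model we attach an explicit convex cone of ample classes on a resolution, and we show that these cones partition the ample cone. The cell structure and the contractibility then follow from one lemma on convex sets.

## 1. Introduction

### 1.1. History of the problem

The Sarkisov program factors birational maps between Mori fibre spaces into elementary links. Corti [Cor] established it for threefolds. Hacon and McKernan [HM] proved that a factorization exists in every dimension. They used Shokurov's geography of log models (see [SC]), made unconditional for big boundaries by [BCHM]. Kaloghiros [Ka] described the relations between links. Lamy and Zimmermann [LZ] expressed these results for rational surfaces as the simple connectedness of a complex of fibrations. Blanc, Lamy and Zimmermann [BLZ] developed such fibrations in all dimensions.

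### 1.2. Shokurov's conjecture

Shokurov introduced central models, which are Fano fibrations with terminal total space. Those of rank 1, 2 and 3 give Mori fibre spaces, links and elementary relations. He conjectured that those of higher rank give the higher relations. He's paper [He] makes this conjecture precise and proves it. We know of no other proof.

### 1.3. Main results

We work over an algebraically closed field of characteristic 0. Central models, their rank $r(x)$ and their order $\preceq$ are defined in Section 3.1.

**Theorem 1.1** (Homotopical syzygies, [He, Theorem 1.1]). *Let $Y\to R$ be a proper morphism of varieties and put $G=\mathrm{Bir}(Y/R)$. There is a regular CW complex $CW$ with the following properties.*

1. *Its closed cells $C(x)$ are indexed bijectively by the central models $x$ of $Y/R$, and $\dim C(x)=r(x)-1$.*
2. *$C(y)\subseteq C(x)$ if and only if $y\preceq x$.*
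3. *$CW$ is empty or contractible.*
4. *$G$ acts on $CW$, and $\sigma C(x)=C(\sigma x)$ for all $\sigma\in G$.*

**Corollary 1.2** (Homological syzygies, [He, Theorem 1.4 and Corollary 1.5]). *Suppose $CW\neq\emptyset$, and let $B_d$ be the free abelian group on the central models of rank $d+1$. There is an exact sequence of $\mathbb Z[G]$-modules*
$$\cdots\to B_1\to B_0\to\mathbb Z\to0,$$
*and a spectral sequence $H_i(H_j(G,B_\bullet))\Rightarrow H_{i+j}(G,\mathbb Z)$.*

### 1.4. Outline and sketch of the proof

Let $\mathcal P$ be the poset of central models. The space $CW$ will be its order complex $|\mathcal P|$, whose simplices are the finite chains. Then (2) and (4) are automatic. We must show that each $|\mathcal P_{\prec x}|$ is a sphere and that $|\mathcal P|$ is contractible.

Let $W$ be a resolution. To a central model $x=X/Z$ we attach the cone $U_x$ of ample classes on $W$ of the form
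$$(\text{ample on }Z)+(\text{positive combination of all divisors contracted in }X)-sK_W,\qquad s>0.$$
After the preliminaries of Section 2, we compute the codimension of $U_x$ in Section 3. In Section 4 we prove that these cones partition the ample cone, and that their closures record the order. Lemma A.2, on partitions of a convex set, then gives the spheres (Section 5) and the contractibility (Section 6). Section 7 contains an example.

The proof in [He] builds a local and a global geography and passes between three kinds of models. It takes the correspondence between faces and fibrations from [BLZ]. It then proves acyclicity by Alexander duality, and simple connectedness by a separate transversality argument. Here one partition serves both the local and the global purpose. Its pieces are given by a formula, so the correspondence can be proved directly, without even showing that they are polyhedral. We use no result of [He], [BLZ], [HM], [Ka] or [SC]. Our input from the minimal model program is listed in Section 2.

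Several ideas are borrowed. Finding fibrations on the boundary of the pseudo-effective cone is the method of [SC], [HM] and [He], and the limiting step in Lemma 4.4 is close to the proof of [HM, Theorem 3.3]. The formula for $U_x$ is modelled on the Mori chambers of Hu and Keel [HK]. Moving an ample class to its pseudo-effective threshold is Batyrev's method (see [Ara]). Lemma 4.3 is an argument of Noether–Fano type. The order complex and its relation to a dual cell complex appear in [LZ], and recognizing CW complexes from their posets is due to Björner [Bj84].

## 2. Preliminaries

**Convention.** In Sections 2, 3.2 and 4, the base $R$ is quasi-projective and all models are normal and projective over $R$. Numerical equivalence $\equiv$ and positivity are relative to $R$ unless another base is named. We write $N^1(W)$ for $N^1(W/R)_{\mathbb R}$, and $\mathrm{Amp}(W)$ for its ample cone.

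A *contraction* is a proper morphism $f$ with $f_*\mathcal O=\mathcal O$. A *birational contraction* $\phi:W\dashrightarrow X$ is a birational map whose inverse contracts no divisor. For such a map we put $D_X=\phi_*D$, and we denote by $p:V\to W$ and $q:V\to X$ a common resolution. Every $p$-exceptional divisor is $q$-exceptional.

We use two elementary facts.

- **Negativity** ([KM, Lemma 3.39], [BCHM, Lemma 3.6.2]). Let $q$ be a projective birational morphism and $B$ an $\mathbb R$-Cartier divisor. If $-B$ is $q$-nef and $q_*B\ge0$, then $B\ge0$. In particular, a $q$-exceptional and $q$-numerically trivial divisor is zero.
- **Rigidity** ([Deb, Lemma 1.15]). If a morphism $V\to Z$ contracts every curve contracted by a contraction $V\to Z'$, then it factors through $Z'$.

Ample models of $\mathbb R$-divisors are unique, and we need only the following way of recognizing them [BCHM, Definition 3.6.5 and Lemma 3.6.6]. Suppose that $\phi:W\dashrightarrow X$ is a birational contraction, that $D_X\sim_{\mathbb R}f^*A$ for a contraction $f:X\to Z$ and an ample $A$, and that $p^*D\ge q^*D_X$. Then $f\circ\phi$ is the ample model of $D$.

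**Theorem 2.1** ([BCHM, Theorem 1.2(2) and Corollary 1.1.5(2)]). *Let $W$ be smooth and $H_0\in\mathrm{Amp}(W)$. One can identify $N^1(W)$ with a vector space of $\mathbb R$-divisors, and find an open neighbourhood $\Omega\subseteq\mathrm{Amp}(W)$ of $H_0$, such that:*

1. *If $H\in\Omega$ and $K_W+H$ is big, there is a birational contraction $W\dashrightarrow X$ with $K_X+H_X$ ample and $p^*(K_W+H)\ge q^*(K_X+H_X)$.*
2. *Only finitely many rational maps occur as ample models of $K_W+H$ with $H\in\Omega$.*

To match the cited statements, choose general very ample divisors $S_i$ forming a basis of $N^1(W)$, such that $H_0=\sum b_iS_i$ with $\delta<b_i<1$ for some rational $\delta>0$. Fix a general $\mathbb Q$-divisor $S\sim_{\mathbb Q}\delta\sum S_i$. For $\delta<h_i<1$, the divisor $\sum h_iS_i$ is $\mathbb R$-linearly equivalent to the klt boundary $S+\sum(h_i-\delta)S_i$.

**Theorem 2.2** ([BCHM, Corollary 1.4.3 and Theorem 3.9.1]). *Let $X$ be terminal and projective over a quasi-projective variety $T$.*

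1. *There is a small projective birational morphism $\widetilde X\to X$ with $\widetilde X$ $\mathbb Q$-factorial.*
2. *Let $L$ be $\mathbb R$-Cartier and nef over $T$, with $aL-K_X$ nef and big over $T$ for some $a>0$. Then $L\sim_{\mathbb R}f^*A$ for a contraction $f$ over $T$ and a divisor $A$ ample over $T$.*

Part (2) is the base point free theorem. It is stated in [BCHM] for $\mathbb Q$-factorial $X$, and follows in general from (1) and rigidity.

## 3. Central models

### 3.1. Basic definitions

Here $R$ is arbitrary. Replacing it by the image of $Y$, we assume that $Y\to R$ is surjective.

**Definition 3.1.** A *central model* $x=X/Z$ of $Y/R$ consists of a projective contraction $f:X\to Z$ of normal quasi-projective varieties, a proper morphism $Z\to R$, and a birational map $X\dashrightarrow Y$ over $R$. We require that $X$ is terminal, $-K_X$ is $f$-ample and $\dim Z<\dim X$. Isomorphic data are identified. The *rank* of $x$ is
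$$r(x)=\dim\mathrm{Cl}_{\mathbb R}(X/Z),\qquad \mathrm{Cl}_{\mathbb R}(X/Z)=\big(\mathrm{Cl}(X)/f^*\mathrm{Pic}(Z)\big)\otimes\mathbb R.$$
We write $X'/Z'\preceq X/Z$ if the induced map $X\dashrightarrow X'$ is a birational contraction and $f$ factors as $X\dashrightarrow X'\to Z'\xrightarrow{h}Z$ for a morphism $h$.

Properness of $Z\to R$ is implicit in [He]. Without it, shrinking $Z$ would give strictly smaller models of the same rank.

The relation $\preceq$ is a partial order. Indeed, if $X'/Z'\preceq X/Z\preceq X'/Z'$, then $Z=Z'$ and $X,X'$ are isomorphic in codimension one. So both are $\mathrm{Proj}_Z$ of the same anticanonical algebra.

We call this poset $\mathcal P$. The group $G$ acts on it by composition with $X\dashrightarrow Y$, preserving order and rank. The morphism $h$ is automatically proper, so $\mathcal P_{\preceq x}$ is unchanged if we replace $Y/R$ by $X/Z$.

### 3.2. The subspace attached to a central model

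A *smooth model* is a smooth variety $W$, projective over $R$, with a birational map to $Y$ over $R$. We say that $x=X/Z$ is *under* $W$ if $\phi:W\dashrightarrow X$ is a birational contraction. In that case, let $\mathcal E_x$ be the finite set of prime divisors contracted by $\phi$.

For an $\mathbb R$-Cartier divisor $A$ on $Z$, put $A_W=p_*q^*f^*A$. This depends only on $A$ and the map $W\dashrightarrow Z$. For a divisor $F\in\mathbb R^{\mathcal E_x}$ we have
$$p^*(A_W+F)=q^*f^*A+N,\qquad N\text{ is $q$-exceptional},\qquad p_*N=F.\tag{3.1}$$
By negativity for $p$, we have $N\ge0$ if $A$ is nef and $F\ge0$. Likewise $N=0$ if $A\equiv0$ and $F=0$. So there is a well-defined linear map
$$\Lambda_x:N^1(Z)\oplus\mathbb R^{\mathcal E_x}\oplus\mathbb R\longrightarrow N^1(W),\qquad(A,F,s)\longmapsto A_W+F-sK_W.$$
We also put
$$\mu(H)=\sup\{t\mid H+tK_W\text{ is pseudo-effective}\}.$$

**Lemma 3.2.** *Let $x$ be under $W$.*

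1. *$K_W$ is not pseudo-effective. If $A$ is nef and $F\ge0$, then $\mu(\Lambda_x(A,F,s))=s$.*
2. *$\Lambda_x$ is injective, and its image has codimension $r(x)-1$.*

*Proof.* (1) The map $\phi^{-1}$ is an open immersion outside a set of codimension at least two. A general complete intersection curve $\gamma$ in a general fibre of $f$ avoids this set, so we may regard it as a curve on $W$. For all $A$ and $F$,
$$A_W\cdot\gamma=F\cdot\gamma=0,\qquad K_W\cdot\gamma<0.$$
These curves cover a dense subset of $W$, so pseudo-effective classes are nonnegative on $\gamma$. Hence $A_W+F+tK_W$ is never pseudo-effective for $t>0$. It is pseudo-effective for $t=0$ when $A$ is nef and $F\ge0$.

(2) Suppose $\Lambda_x(A,F,s)=0$. Intersecting with $\gamma$ gives $s=0$. Then $N$ in (3.1) is $q$-numerically trivial, so $N=0$. Hence $F=0$ and $A\equiv0$.

Next let $D\equiv0$ on $W$, and let $\widetilde D$ be its pushforward to a small $\mathbb Q$-factorialization $\widetilde X$ of $X$. By negativity, $D$ and $\widetilde D$ have the same pullback to a common resolution, so $\widetilde D\equiv0$. As $-K_{\widetilde X}$ is nef and big over $Z$, Theorem 2.2(2) shows that $\widetilde D$ is $\mathbb R$-linearly equivalent to a pullback from $Z$.

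Therefore $\phi_*$ induces a surjection $N^1(W)\to\mathrm{Cl}_{\mathbb R}(X/Z)$. Its kernel consists of the classes $A_W+F$, which thus form a subspace of codimension $r(x)$. Adjoining $K_W$ lowers the codimension by one. ∎

## 4. Geography of the ample cone

### 4.1. Basic definitions

**Definition 4.1.** For $x$ under a smooth model $W$, put
$$U_x=\mathrm{Amp}(W)\cap\Lambda_x\big(\mathrm{Amp}(Z)\times\mathbb R_{>0}^{\mathcal E_x}\times\mathbb R_{>0}\big).$$
Here $\mathrm{Amp}(Z)=\{0\}$ if $Z$ is finite over $R$. Let $\mathcal P_W\subseteq\mathcal P$ be the subposet of models under $W$ with $U_x\ne\emptyset$.

A convex set is *relatively open* if it is open in its affine span.

**Theorem 4.2.** *Let $W$ be a smooth model with $K_W$ not pseudo-effective. With all indices in $\mathcal P_W$, the following hold.*

1. *$U_x$ is a relatively open convex cone of codimension $r(x)-1$.*
2. *$\overline{U_y}\cap\mathrm{Amp}(W)=\bigcup_{x\succeq y}U_x$.*
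3. *The $U_x$ form a locally finite partition of $\mathrm{Amp}(W)$.*

### 4.2. Correspondence on the ample cone

The theorem follows from two lemmas.

**Lemma 4.3.** *Let $x,y\in\mathcal P_W$. If $y\preceq x$, then $U_x\subseteq\overline{U_y}$. If $U_x$ meets $\overline{U_y}$, then $y\preceq x$.*

*Proof.* Write $x=X/Z$ and $y=X'/Z'$, and use primes for the data of $y$.

Suppose $y\preceq x$. Then $\mathcal E_x\subseteq\mathcal E_y$ and $\Lambda_x(A,F,s)=\Lambda_y(h^*A,F,s)$. A nef class plus an ample class is ample, so $U_x+U_y\subseteq U_y$. Letting the second summand tend to zero gives $U_x\subseteq\overline{U_y}$.

Now let $H\in U_x\cap\overline{U_y}$. Since $\Lambda_y$ is injective, we can write
$$H=\Lambda_x(A,F,s)=\Lambda_y(A',F',s'),$$
where $A$ is ample, $F$ is positive along all of $\mathcal E_x$, $A'$ is nef and $F'\ge0$. By Lemma 3.2(1), $s=\mu(H)=s'$. On a common resolution $V$ of $W$, $X$ and $X'$, formula (3.1) gives
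$$q^*f^*A+N\equiv q'^*f'^*A'+N',\qquad N,N'\ge0.$$
Thus $N-N'$ is $q$-nef and $q_*(N'-N)=q_*N'\ge0$. By negativity, $N'\ge N$. The same argument with $q'$ gives $N\ge N'$. Hence
$$F=F',\qquad q^*f^*A\equiv q'^*f'^*A'.$$
The first equality gives $\mathcal E_x\subseteq\mathcal E_y$, so $X\dashrightarrow X'$ is a birational contraction. Since $A$ is ample, the second shows that $V\to Z$ contracts every curve contracted by $V\to Z'$. Rigidity gives $h:Z'\to Z$, so $y\preceq x$. ∎

**Lemma 4.4.** *If $K_W$ is not pseudo-effective, then every $H_0\in\mathrm{Amp}(W)$ has a neighbourhood covered by finitely many $U_x$.*

*Proof.* On $\mathrm{Amp}(W)$ the function $\mu$ is finite, positive, homogeneous and concave, hence continuous. Rescale so that $\mu(H_0)=1$, and take $\Omega$ as in Theorem 2.1. Since the $U_x$ are cones, it suffices to cover $\{H\in\Omega\mid\mu(H)=1\}$ by finitely many of them. Fix $H$ in this set. Then $K_W+H$ is pseudo-effective but not big, and $K_W+tH$ is big for $t>1$.

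**Step 1: the total space.** By Theorem 2.1, a single birational contraction $\phi:W\dashrightarrow X$ is the ample model of $K_W+t_nH$ for a sequence $t_1>t_2>\cdots$ tending to 1. Each $K_X+t_nH_X$ is ample. So $K_X$ and $H_X$ are $\mathbb R$-Cartier, and $L=K_X+H_X$ is nef.

**Step 2: $X$ is terminal.** Consider the $q$-exceptional divisors
$$M=q^*H_X-p^*H,\qquad N_t=p^*(K_W+tH)-q^*(K_X+tH_X)=N_0-tM.$$
Let $E$ be the sum of the prime divisors contracted by $\phi$, and choose $\varepsilon>0$ with $H+\varepsilon E$ ample. Negativity, applied to $q^*H_X-p^*(H+\varepsilon E)$, gives $M\ge\varepsilon p^*E$. Since $N_{t_1}\ge0$, we obtain
$$N_0\ \ge\ N_1\ \ge\ (t_1-1)\varepsilon\,p^*E.\tag{4.1}$$
Now
$$K_V-q^*K_X=(K_V-p^*K_W)+N_0,$$
and both summands are effective. The first contains every $p$-exceptional divisor, because $W$ is smooth. The second contains the remaining $q$-exceptional divisors, by (4.1). So $X$ is terminal.

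**Step 3: the base.** For $a=t_1/(t_1-1)$, the divisor $aL-K_X=(a-1)(K_X+t_1H_X)$ is ample. By Theorem 2.2(2), $L\sim_{\mathbb R}f^*A$ for a contraction $f:X\to Z$ and an ample $A$. It follows that $-K_X$ is $f$-ample. Moreover,
$$p^*(K_W+H)\sim_{\mathbb R}q^*f^*A+N_1.$$
The left side is not big, so $\dim Z<\dim X$. Thus $x=X/Z$ is a central model under $W$. Pushing forward gives $H=\Lambda_x(A,p_*N_1,1)$, so $H\in U_x$ by (4.1).

**Step 4: finiteness.** The model $x$ is determined by $\phi$ and $f\circ\phi$. These are the ample models of $K_W+t_1H$ and $K_W+H$. By Theorem 2.1(2), only finitely many $x$ arise as $H$ varies. ∎

*Proof of Theorem 4.2.* Part (1) follows from the definition and Lemma 3.2(2). If $U_x$ meets $U_y$, then $x\preceq y\preceq x$ by Lemma 4.3, so $x=y$. With Lemma 4.4 this proves (3). Part (2) follows from (3) and Lemma 4.3. ∎

### 4.3. Choice of the smooth model

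**Proposition 4.5.** *Every finite subset of $\mathcal P$ is contained in some $\mathcal P_W$.*

*Proof.* Let the models be $X_i/Z_i$. Resolve each $X_i$ by blow-ups with centres over its singular locus. The resulting morphism $W_i\to X_i$ has a relatively ample exceptional divisor. Let $W$ be a smooth model dominating all the $W_i$. Since $W_i$ is smooth, $W\to W_i$ also has such a divisor [KM, Lemma 2.62]. Hence so does $W\to X_i$.

Fix one of the models $x=X/Z$, and let $J$ be a relatively ample exceptional divisor for $q:W\to X$. Choose an ample $A$ on $Z$ with $f^*A-K_X$ ample. For small $\varepsilon>0$, the class
$$q^*(f^*A-K_X)+\varepsilon J=\Lambda_x\big(A,\ K_W-q^*K_X+\varepsilon J,\ 1\big)$$
is ample. The middle entry is positive along all of $\mathcal E_x$, because $X$ is terminal. So $U_x\neq\emptyset$. ∎

## 5. Elementary syzygies

**Proposition 5.1.** *For arbitrary $R$ and every $x\in\mathcal P$, the poset $\mathcal P_{\prec x}$ is finite, and $|\mathcal P_{\prec x}|$ is homeomorphic to $S^{r(x)-2}$. Here $S^{-1}=\emptyset$.*

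*Proof.* Replacing $Y/R$ by $X/Z$, we may assume that $R$ is quasi-projective. Let $W$ be any smooth model with $x\in\mathcal P_W$. One exists by Proposition 4.5, and $K_W$ is not pseudo-effective by Lemma 3.2. By Theorem 4.2 and Lemma A.2(2),
$$\Sigma_W=|\mathcal P_W\cap\mathcal P_{\prec x}|$$
is a finite complex homeomorphic to $S^{r(x)-2}$.

Let $y\prec x$. By Proposition 4.5, some $\mathcal P_{W'}$ contains $x$, $y$ and all vertices of $\Sigma_W$. Then $\Sigma_W\subseteq\Sigma_{W'}$ are spheres of the same dimension. A sphere is not homeomorphic to a proper subset of itself, so they are equal. Thus $y$ is a vertex of $\Sigma_W$, and $\Sigma_W=|\mathcal P_{\prec x}|$. ∎

*Remark.* This sphere underlies the elementary syzygy of $x$ in [He]. There it is obtained from a hyperplane section of $\mathrm{Eff}(X/Z)$, which requires that cone to contain no line. We need no such condition. It fails, for instance, for a conic bundle surface with a reducible fibre $E_1+E_2$, where $E_1\equiv_Z-E_2$.

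## 6. Proof of the main theorems

*Proof of Theorem 1.1.* Put $CW=|\mathcal P|$ and $C(x)=|\mathcal P_{\preceq x}|$.

**Cells, order and action.** The complex $C(x)$ is the cone over $|\mathcal P_{\prec x}|$. By Proposition 5.1 it is a ball of dimension $r(x)-1$. Its boundary is the union of the finitely many $C(y)$ with $y\prec x$, and these necessarily have smaller dimension.

The interior of $C(x)$ is the union of the open simplices with largest vertex $x$, so the interiors partition $CW$. Each $C(x)$ is a finite subcomplex and each simplex lies in some $C(x)$, so the $C(x)$ determine the topology. Hence they form a regular CW structure. This proves (1). Part (2) is clear, and the simplicial action of $G$ on $|\mathcal P|$ gives (4).

**Contractibility for quasi-projective $R$.** Suppose $\mathcal P\ne\emptyset$. A map from a sphere to $|\mathcal P|$ has image in a finite subcomplex, hence in some $|\mathcal P_W|$ by Proposition 4.5. This space is contractible by Lemma 3.2(1), Theorem 4.2 and Lemma A.2(1). So $|\mathcal P|$ is weakly contractible, and it is contractible by Whitehead's theorem.

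**Contractibility for arbitrary $R$.** Let $T$ be quasi-projective and proper over $R$, with a dominant rational map $Y\dashrightarrow T$ over $R$. Let $\mathcal P(T)\subseteq\mathcal P$ consist of the models $X/Z$ for which this map factors through a morphism $Z\to T$. This is the poset of central models over $T$ of the graph of $Y\dashrightarrow T$. By the previous case, $|\mathcal P(T)|$ is empty or contractible.

By Chow's lemma, choose a proper birational morphism $R'\to R$ with $R'$ quasi-projective. For $X/Z\in\mathcal P$, let $Z^\sharp$ be the graph of $Z\dashrightarrow R'$. Then
$$\emptyset\ne\mathcal P(Z^\sharp)\subseteq\mathcal P(Z)\cap\mathcal P(R').$$
To see nonemptiness, take a projective resolution $W$ of $X$ that maps to $Z^\sharp$. Since $Z^\sharp\to Z$ is birational, the curves $\gamma$ of Lemma 3.2 show that $K_W$ is not pseudo-effective over $Z^\sharp$. So Theorem 4.2(3) provides a central model over $Z^\sharp$.

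To a simplex of $|\mathcal P|$ with largest vertex $X/Z$, assign the spaces $|\mathcal P(Z^\sharp)|\subseteq|\mathcal P(Z)|$. Both assignments are carriers in the sense of Lemma A.1. Choose a map $g:|\mathcal P|\to|\mathcal P|$ carried by the first. The second carries both $g$ and the identity, so these maps are homotopic. The image of $g$ lies in the contractible space $|\mathcal P(R')|$, which proves (3). ∎

*Proof of Corollary 1.2.* Orient the cells, and let $B_\bullet$ be the cellular chain complex of $CW$. The group $G$ acts on it by signed permutations. The augmented complex is exact by Theorem 1.1(3). Tensoring $B_\bullet$ over $\mathbb Z[G]$ with a free resolution of $\mathbb Z$ gives a double complex with the stated spectral sequence. ∎

## 7. An example in dimension 2

We illustrate Theorem 4.2 with an example from [HM]. Let $R$ be a point and $W$ the blow-up of $\mathbb P^2$ at two points. Let $E_1,E_2$ be the exceptional curves and $\ell$ the third $(-1)$-curve. In the plane $N^1(W)/\mathbb RK_W$, the classes
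$$\ell,\quad\ell+E_1,\quad E_1,\quad E_2,\quad\ell+E_2$$
span, in cyclic order, the rays of a complete fan. The cones $U_x$ are the preimages in $\mathrm{Amp}(W)$ of its relatively open cones.

The origin corresponds to $W/\mathrm{pt}$, of rank 3. The five rays correspond to the rank 2 models
$$\mathbb P^1\times\mathbb P^1/\mathrm{pt},\quad W/\mathbb P^1,\quad\mathbb F_1/\mathrm{pt},\quad\mathbb F_1/\mathrm{pt},\quad W/\mathbb P^1.$$
The five sectors correspond to Mori fibre spaces. Thus $C(W/\mathrm{pt})$ is a pentagon.

## Appendix A. Results in topology

A *carrier* assigns to each simplex $\tau$ of a simplicial complex a contractible subspace $\Phi(\tau)$ of a fixed space, with $\Phi(\tau')\subseteq\Phi(\tau)$ whenever $\tau'\subseteq\tau$. A continuous map $g$ is *carried* by $\Phi$ if $g(\tau)\subseteq\Phi(\tau)$ for all $\tau$.

**Lemma A.1** (Carrier lemma, [Bj95, Lemma 10.1]). *Every carrier carries some map, and any two maps that it carries are homotopic.*

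Both the map and the homotopy are built by induction on skeleta. The next lemma is of a standard kind. Its first part also follows from McCord's theorem [McC].

**Lemma A.2.** *Let $U\subseteq\mathbb R^n$ be a nonempty open convex set and $Q$ a poset. Let $(U_x)_{x\in Q}$ be a locally finite partition of $U$ into nonempty relatively open convex sets, such that $\overline{U_y}\cap U=\bigcup_{x\succeq y}U_x$ for all $y$. Then:*

1. *$|Q|$ is contractible.*
2. *If $U_x$ has codimension $c$, then $Q_{\prec x}$ is finite and $|Q_{\prec x}|$ is homeomorphic to $S^{c-1}$.*

*Proof.* The set $O_x=\bigcup_{y\preceq x}U_y$ is open. Indeed, its complement in $U$ is the locally finite union of the sets $\overline{U_y}\cap U$ with $y\not\preceq x$.

(1) Send each vertex $x$ to a point of $U_x$ and extend affinely, obtaining $\alpha:|Q|\to U$. A simplex with smallest vertex $y$ is mapped into the convex set $\overline{U_y}\cap U$.

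For a map in the other direction, consider the open sets
$$V_x=\{u\in U\mid \mathrm{dist}(u,U_x)<\mathrm{dist}(u,U\setminus O_x)\},$$
where $\mathrm{dist}(u,\emptyset)=\infty$. They satisfy $U_x\subseteq V_x\subseteq O_x$. If $x$ and $y$ are incomparable, then points of $V_x$ are strictly closer to $U_x$ than to $U_y$, and vice versa. So $V_x\cap V_y=\emptyset$. A locally finite partition of unity $(\lambda_x)$ subordinate to $(V_x)$ therefore defines a continuous map
$$\beta:U\to|Q|,\qquad u\mapsto\sum\lambda_x(u)\,x.$$
Since $V_x\subseteq O_x$, we have $\beta(U_z)\subseteq|Q_{\succeq z}|$ for all $z$.

Thus both $\beta\alpha$ and the identity send a simplex with smallest vertex $y$ into the cone $|Q_{\succeq y}|$. By Lemma A.1 they are homotopic. As $\beta\alpha$ factors through the convex set $U$, the space $|Q|$ is contractible.

(2) Place the origin in $U_x$. It lies in $\overline{U_y}$ for every $y\preceq x$, so there are finitely many such $y$. For each of them $(0,1]\cdot U_y\subseteq U_y$, because $U_y$ is convex and relatively open. Hence the relatively open convex cones $\Gamma_y=\mathbb R_{>0}U_y$, for $y\preceq x$, partition $\mathbb R^n$, and $\Gamma_y\cap O_x=U_y$. Moreover,
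$$\overline{\Gamma_y}=\bigcup_{y\preceq z\preceq x}\Gamma_z,$$
since both sides are cones and they agree on the neighbourhood $O_x$ of the origin.

The cone $\Gamma_x$ is a linear subspace of codimension $c$. It lies in every $\overline{\Gamma_y}$, so $\Gamma_y+\Gamma_x=\Gamma_y$. Dividing by it, we may assume that $\Gamma_x=\{0\}$ and $n=c$.

For $y\prec x$ we have $0\notin\Gamma_y$. So $\overline{\Gamma_y}$ is the orthogonal sum of a linear subspace and a nonzero closed convex cone containing no line. Its intersection with the unit sphere is the join of a possibly empty sphere with a ball. It is therefore a closed ball, with interior $\Gamma_y\cap S^{c-1}$.

These balls form a regular CW decomposition of $S^{c-1}$, whose face poset is opposite to $Q_{\prec x}$. Its barycentric subdivision is $|Q_{\prec x}|$. ∎
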